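\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{The rigidity of the Kirch space follows from the Chinese Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em Kirch space} is the set $\IN$ of positive integers in which the basic open sets are the arithmetic progressions whose difference is square-free and coprime to the first term. Banakh, Stelmakh and Turek proved that the identity is its only self-homeomorphism. We give a short elementary proof of this theorem. It rests on the observation that the nonzero residue classes modulo odd primes are exactly the maximal non-dense superconnected open subsets of the Kirch space.
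\end{abstract}

\maketitle

Let $\IN=\{1,2,\dots\}$ and $\IN_0=\IN\cup\{0\}$. The progressions $a+b\IN_0$ with coprime $a,b\in\IN$ form a base of a connected Hausdorff topology on $\IN$, found by Brown \cite{Brown} and studied by Golomb \cite{Golomb}, whose name it now bears. Kirch \cite{Kirch} kept only the progressions with square-free $b$ and obtained a coarser Hausdorff topology $\tau_K$, which is both connected and locally connected. The pair $(\IN,\tau_K)$ is called the {\em Kirch space}.

A space is {\em topologically rigid} if it has no self-homeomorphism other than the identity. Continuing the work of Banakh, Mioduszewski and Turek \cite{BMT}, Banakh, Spirito and Turek \cite{BSpT} showed that the Golomb space has this property. The corresponding result for $\tau_K$ is due to Banakh, Stelmakh and Turek \cite{BStT}.

\begin{theorem}\label{t:main}
Every self-homeomorphism of the Kirch space is the identity.
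\end{theorem}

The proof in \cite{BStT} consists of 22 lemmas. It analyzes a poset of filters generated by closures of neighborhoods, and then applies theorems of Mih\u ailescu, Zsigmondy and Dirichlet. Stelmakh \cite{Stelmakh} adapted it to the nonzero integers. Recently Meng \cite{Meng}, starting from the same filters, proved rigidity for a family of topologies that includes those of Golomb and Kirch.

The proof below takes four short lemmas. It needs no filters, and its only number-theoretic tool is the Chinese Remainder Theorem. We recognize the nonzero residue classes modulo odd primes directly, as the {\em cells} of the space in the sense of Section~\ref{s:cells}. A homeomorphism therefore preserves congruence modulo every odd prime, and an induction finishes the proof.

Several ingredients come from earlier work. Superconnectedness is the main tool of \cite{BStT} and appears already in \cite{BMT}. Lemma~\ref{l:class} is known: superconnected progressions are studied in \cite{AAD} (under the name {\em totally Brown}) and in \cite{LMS}, and the common-multiple argument goes back to Brown. Two ideas are borrowed from \cite{BStT}: to recover a prime by counting its nonzero residue classes, and to locate the number $1$ in a graph built from powers of $2$. That homeomorphisms carry residue classes to residue classes is also a step in \cite{Meng}, where it is obtained by means of filters. Our contribution is Lemma~\ref{l:converse}, which replaces the filter analysis, and the short route that it opens. We claim no priority for the elementary induction in Lemma~\ref{l:final}.

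\section{One classical number-theoretic result}

For $a\in\IZ$ and $b\in\IN$ put
$$[a]_b=\IN\cap(a+b\IZ).$$
We use the Chinese Remainder Theorem in the following form (the number $1$ counts as square-free).

\begin{theorem}[Chinese Remainder Theorem]\label{CRT}
Let $x,y\in\IZ$ and let $b,d\in\IN$ be square-free. The sets $[x]_b$ and $[y]_d$ meet if and only if $x\equiv y\pmod p$ for every prime $p$ dividing both $b$ and $d$.
\end{theorem}

Indeed, membership in both sets prescribes a residue modulo each prime divisor of $bd$, and the condition says that these prescriptions do not conflict.

\section{Superconnected spaces and cells}\label{s:cells}

A nonempty space is {\em superconnected} if the closures of any finitely many nonempty open sets have a common point. Thus a nonempty open subset $U$ of a space $X$ is superconnected, as a subspace, if and only if
$$U\cap\overline{U_1}\cap\dots\cap\overline{U_n}\ne\emptyset$$
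for all nonempty open sets $U_1,\dots,U_n\subseteq U$, the closures being taken in $X$.

By a {\em cell} of $X$ we mean a set that is maximal, with respect to inclusion, among the non-dense superconnected open subsets of $X$. The definition is purely topological, so we have:

\begin{proposition}\label{p:cells}
A self-homeomorphism $h$ of $X$ permutes the cells of $X$. For each cell $C$, the cells $C$ and $h[C]$ are disjoint from the same number of cells.
\end{proposition}

\section{Proof of Theorem~\ref{t:main}}

Call a set $[x]_d$ {\em basic} if $d$ is square-free and coprime to $x$. Such a set is open, since it equals $a+d\IN_0$ for its least element $a$. Moreover, every neighborhood of a point $x$ contains a basic set $[x]_d$. Indeed, if $x$ lies in a member $a+b\IN_0$ of the defining base and $p>x$ is a prime not dividing $b$, then $[x]_{bp}=x+bp\IN_0\subseteq a+b\IN_0$.

Let
$$\mathcal C=\{[a]_p: p\text{ is an odd prime and }p\nmid a\}.$$
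The first two lemmas will show that $\mathcal C$ is the family of cells of the Kirch space.

\begin{lemma}\label{l:class}
Every set $[a]_p\in\mathcal C$ is open, non-dense and superconnected.
\end{lemma}

\begin{proof}
The set $[a]_p$ is basic, and it misses the basic set $[-a]_p$. Hence it is open and non-dense.

Given nonempty open sets $U_1,\dots,U_n\subseteq[a]_p$, choose basic sets $[x_i]_{d_i}\subseteq U_i$. Let $m$ be the product of the primes other than $p$ that divide $d_1\cdots d_n$. By Theorem~\ref{CRT} there is a point $z\in[a]_p\cap[0]_m$. If $[z]_e$ is basic, then $e$ is coprime to $m$, so no prime other than $p$ divides both $e$ and $d_i$. Since $z\equiv a\equiv x_i\pmod p$, Theorem~\ref{CRT} shows that $[z]_e$ meets $[x_i]_{d_i}$. Thus $z\in\overline{U_i}$ for every $i$.
\end{proof}

\begin{lemma}\label{l:converse}
Every non-dense superconnected open set $U$ lies in a member of $\mathcal C$.
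\end{lemma}

\begin{proof}
Choose a basic set $[w]_d$ disjoint from $U$. Consider the finitely many open sets
$$U\cap[x]_p,\qquad\text{where $p$ is a prime divisor of $d$ and $0<x<p$}.$$
As $U$ is superconnected, some point $z\in U$ lies in the closure of each of these sets that is nonempty.

Choose a basic set $[z]_e\subseteq U$. It misses $[w]_d$, so by Theorem~\ref{CRT} some prime $p$ divides both $d$ and $e$ and satisfies $z\not\equiv w\pmod p$. Neither $z$ nor $w$ is divisible by $p$. Hence $p$ is odd and $[z]_p\in\mathcal C$. We show that $U\subseteq[z]_p$.

If $x\not\equiv 0,z\pmod p$, then the neighborhood $[z]_p$ of $z$ misses $U\cap[x]_p$, so $U\cap[x]_p=\emptyset$ by the choice of $z$. In particular, $U$ misses $[w]_p$. It remains to see that $U$ contains no multiple $y$ of $p$. If it did, then a basic set $[y]_c\subseteq U$ would have $p\nmid c$, and so would meet $[w]_p$ by Theorem~\ref{CRT}.
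\end{proof}

From now on $h$ is a self-homeomorphism of the Kirch space. We extend it to a bijection of the set $\IN_0$ by putting $h(0)=0$.

\begin{lemma}\label{l:cong}
For every odd prime $p$ and all $x,y\in\IN_0$,
$$x\equiv y\pmod p\quad\Longleftrightarrow\quad h(x)\equiv h(y)\pmod p.$$
\end{lemma}

\begin{proof}
By Theorem~\ref{CRT}, members of $\mathcal C$ with different moduli always meet. Consequently no member of $\mathcal C$ contains another one: if $[a]_p\subseteq[b]_q$, then $[a]_p$ misses $[-b]_q$, whence $p=q$ and $[a]_p=[b]_q$. Together with Lemmas~\ref{l:class} and~\ref{l:converse}, this shows that $\mathcal C$ is the family of all cells.

A cell $[a]_p$ is disjoint from exactly $p-2$ cells, namely the other cells of modulus $p$. By Proposition~\ref{p:cells}, $h$ therefore permutes the cells $[1]_p,\dots,[p-1]_p$. It then also preserves the complement $p\IN_0$ of their union in $\IN_0$. So $h$ permutes the residue classes of $\IN_0$ modulo $p$.
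\end{proof}

Theorem~\ref{t:main} is now reduced to an induction.

\begin{lemma}\label{l:final}
We have $h(n)=n$ for all $n\in\IN_0$.
\end{lemma}

\begin{proof}
Call $x,y\in\IN_0$ {\em adjacent} if $|x-y|\in\{1,2,4,8,\dots\}$, that is, if no odd prime divides $x-y$. By Lemma~\ref{l:cong}, $h$ is an automorphism of the resulting graph. The only powers of $2$ that differ by $1$ are $1$ and $2$. Hence, for each $n\in\IN$,
\begin{equation}\label{eq:next}
\text{$n+1$ is the only number greater than $n$ adjacent to both $n-1$ and $n$.}
\end{equation}

Since $h(1)$ is adjacent to $h(0)=0$, we have $h(1)=2^k$ for some $k\ge0$. By \eqref{eq:next}, the vertices $0$ and $1$ have exactly one common neighbor, so the same holds for $0$ and $2^k$. If $k\ge1$, then both $2^{k-1}$ and $2^{k+1}$ are common neighbors of $0$ and $2^k$. Thus $k=0$ and $h(1)=1$.

Suppose that $h$ fixes $0,1,\dots,n$, where $n\ge1$. Then $h(n+1)>n$ by injectivity, and $h(n+1)$ is adjacent to $h(n-1)=n-1$ and to $h(n)=n$. By \eqref{eq:next}, $h(n+1)=n+1$.
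\end{proof}

\begin{remark}
The same argument gives Stelmakh's theorem \cite{Stelmakh} that $x\mapsto\pm x$ are the only self-homeomorphisms of $\IZ\setminus\{0\}$ with the Kirch topology, whose base consists of the sets $[a]_b=(a+b\IZ)\setminus\{0\}$ with $b$ square-free and coprime to $a$. Lemmas~\ref{l:class}--\ref{l:cong} and their proofs remain valid with $\IZ$ in place of $\IN_0$. So a homeomorphism $h$, extended by $h(0)=0$, is an automorphism of the adjacency graph on $\IZ$. In this graph $x$ and $x+1$ have exactly two common neighbors, $x-1$ and $x+2$. For $k\ge1$ the vertices $x$ and $x+2^k$ have at least three, namely $x-2^k$, $x+2^{k-1}$ and $x+2^{k+1}$. Hence $|h(x+1)-h(x)|=1$ for all $x\in\IZ$. As $h$ is injective and fixes $0$, it is the identity or the map $x\mapsto-x$.
\end{remark}

\end{document}
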